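# A short proof of Gong's theorem on the finite part of operator K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong considered torsion elements of distinct orders, with conjugacy classes of polynomial growth, in a group with rapid decay. She proved that their averaging projections are linearly independent in $K_0(C^*_rG)$, even modulo the image of the assembly map $K_0^G(EG)\to K_0(C^*_rG)$. We give a short proof based on the binomial theorem and the Künneth formula. The only property of the assembly map that it uses is naturality. The proof shows that rapid decay is unnecessary for these conclusions and that subexponential growth of the conjugacy classes is enough.

## 1. Introduction

### Notation

Groups are countable and discrete. An element $g\in G$ of finite order $d$ defines a projection
$$p_g=\tfrac1d(1+g+\dots+g^{d-1})\in\mathbb CG.$$
A conjugacy class $C\subset G$ defines a trace
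$$\tau_C\Big(\sum_g a_g\,g\Big)=\sum_{g\in C}a_g$$
on $\mathbb CG$. Summing over diagonal entries extends it to matrices and gives a homomorphism $\tau_C:K_0(\mathbb CG)\to\mathbb C$.

For $S\subset G$, let $S^t$ be the set of products of $t$ elements of $S$. We say that $C$ has *subexponential growth* if
$$\limsup_{t\to\infty}|C\cap S^t|^{1/t}\le1\qquad\text{for every finite }S\subset G.$$
Given a proper length function $\ell:G\to\mathbb Z_{\ge0}$, we say that $C$ has *polynomial growth* if $|\{g\in C:\ell(g)\le t\}|$ is bounded by a polynomial in $t$. This implies subexponential growth, because $\ell\le t\max_S\ell$ on $S^t$.

Write $\|\cdot\|$ for the norm of $C^*_rG$. Let $H^s(G)$ be the completion of $\mathbb CG$ in the norm
$$\|a\|_{H^s}=\Big(\sum_g|a_g|^2(1+\ell(g))^{2s}\Big)^{1/2}.$$
The group has *rapid decay* (RD) with respect to $\ell$ if $\|a\|\le K\|a\|_{H^s}$ on $\mathbb CG$ for some $K,s\ge0$.

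### The theorem

**Theorem.** *Let $g_1,\dots,g_k$ be nontrivial torsion elements of $G$ that generate pairwise nonconjugate subgroups, for example elements of distinct orders. Put $g_0=1$ and $p_i=p_{g_i}$, and let $C_i$ be the conjugacy class of $g_i$. Suppose that each $C_i$ has subexponential growth. Let $A$ be $C^*_rG$ or $C^*_{\max}G$.*

**(a)** *The classes $[p_0]=[1],[p_1],\dots,[p_k]$ are linearly independent in $K_0(A)$.*

**(b)** *If $c_1,\dots,c_k\in\mathbb Z$ and $\sum_{j=1}^kc_j[p_j]$ lies in the image of the assembly map $K_0^G(EG)\to K_0(A)$, then all $c_j$ are zero.*

**(c)** *Suppose moreover that, with respect to some $\ell$, the group has RD and each $C_i$ has polynomial growth. Then for all large $s$ the $\tau_{C_i}$ extend to continuous traces on the algebra $H^s(G)$, and the matrix $(\tau_{C_i}(p_j))_{0\le i,j\le k}$ is invertible. In particular, $[p_0],\dots,[p_k]$ are linearly independent in $K_0(H^s(G))$.*

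### Earlier results and proofs

Weinberger and Yu [WY] conjectured that (b) holds for $C^*_{\max}G$ whenever the orders are distinct, with no growth assumption. They proved this for groups finitely embeddable into Hilbert space.

Gong's main theorem [G, Theorem 2.3 of the arXiv version] consists of (a), (b) and (c) for distinct orders, assuming RD and polynomial growth throughout. It gives the Weinberger–Yu conjecture for RD groups in which all torsion conjugacy classes grow polynomially. Samurkaş [S] proved (a) and (b) for finitely generated groups and classes of polynomial growth. He removed RD and replaced distinct orders by nonconjugate subgroups.

The earlier arguments have two substantial steps.

1. **Extending $\tau_C$ to a subalgebra with the same K-theory as $C^*_rG$.** Gong uses Jolissaint's K-theory isomorphism for RD groups [J]. Samurkaş constructs a subalgebra from quasi-locality estimates and proves that it is closed under holomorphic functional calculus. Xie and Yu [XY, §2] use a version of the Connes–Moscovici algebra. See also [PS, §13].

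2. **Showing that the extended trace vanishes on the image of assembly.** Gong and Samurkaş use [WY, Lemma 3.2]. This involves group rings over Schatten ideals, cyclic cocycles, and a comparison of algebraic and analytic assembly maps. The most direct earlier route I know is through [XY, §3]. There K-homology classes are represented by Dirac operators, and their indices by idempotents of small propagation in the smooth subalgebra.

### What is new

The proof below needs neither step. In proving (a) and (b), we evaluate traces only on finite matrices over group rings, so every sum is finite. Step 1 is replaced by one identity and one estimate (Lemma 1). Step 2 is replaced by a second application of the same lemma, in a direct power of $G$ (Lemma 2). No smooth subalgebra, functional calculus, operator ideal, cyclic cohomology or elliptic operator appears.

The same proof gives (a) and (b) under subexponential growth, which to my knowledge is also new. Unlike the earlier arguments, it does not construct a trace pairing on all of $K_0(C^*_rG)$, since the theorem does not require one.

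Several ingredients have antecedents:

- Identity (1) below is the Calderón–Fedosov index formula; see [H, §19.1].
- Exponential decay is played against subexponential growth of a conjugacy class in [CWXY], to prove convergence of delocalized eta invariants.
- The idea of replacing index theory by naturality comes from Chatterji and Mislin [CM], who prove Atiyah's $L^2$-index theorem by embedding $G$ in an acyclic group. Such an embedding gives no control on the growth of conjugacy classes. We use instead an alternating sum of embeddings into a power of $G$, a variant of the modified diagonal of Gross and Schoen [GS].
- The triangular matrix in §4 is the one used in [WY, G, S].

## 2. Standard facts

As usual, $K_0^G(EG)=K_0(BG)$ is K-homology with compact supports. Let $\mu_G:K_0(BG)\to K_0(C^*_rG)$ be the reduced assembly map. It is the maximal assembly map followed by the map induced by $C^*_{\max}G\to C^*_rG$. Besides the Künneth formula for rational homology, we use two textbook facts; see for example [MV].

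**Naturality.** An injective homomorphism $\varphi:G\to P$ induces a homomorphism $C^*_rG\to C^*_rP$, and
$$\varphi_*\circ\mu_G=\mu_P\circ(B\varphi)_*.$$
(The map $\mu_G$ is the pairing with the bundle $L_G=EG\times_GC^*_rG$, and $(B\varphi)^*L_P\cong L_G\otimes_{C^*_rG}C^*_rP$.)

**Chern character.** For CW complexes $X$ there is a natural isomorphism
$$\operatorname{ch}:K_0(X)\otimes\mathbb Q\longrightarrow\bigoplus_{m\text{ even}}H_m(X;\mathbb Q).$$

## 3. Two lemmas

For $x\in K_0(\mathbb CG)$, write $\bar x$ for its image in $K_0(C^*_rG)$.

**Lemma 1.** *Let $C\subset G$ be a conjugacy class of subexponential growth. If $x\in K_0(\mathbb CG)$ and $\bar x=0$, then $\tau_C(x)=0$.*

*Proof.* Write $x=[e]-[f]$ with idempotents $e,f\in M_N(\mathbb CG)$. Since $\bar x=0$, we may add the same identity block to both and assume that they are equivalent over $C^*_rG$. That is, there are $u=fue$ and $v=evf$ in $M_N(C^*_rG)$ with $vu=e$ and $uv=f$.

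Approximate $u,v$ by $u',v'\in M_N(\mathbb CG)$, and put $a=fu'e$ and $b=ev'f$. For close enough approximations, the matrices
$$E=e-ba,\qquad F=f-ab$$
in $M_N(\mathbb CG)$ have norm at most $1/2$. Now $e$ acts as a unit on $ba$, and $f$ acts as a unit on $ab$. So for $t\ge1$,
$$E^t=e+\sum_{j=1}^t\binom tj(-ba)^j,\qquad F^t=f+\sum_{j=1}^t\binom tj(-ab)^j.$$
Since $\tau_C((ba)^j)=\tau_C((ab)^j)$ for $j\ge1$, subtraction gives
$$\tau_C(x)=\tau_C(E^t)-\tau_C(F^t).\tag{1}$$

Let $S\subset G$ be a finite set supporting all entries of $E$ and $F$. The entries of $E^t$ and $F^t$ are supported in $S^t$. Each of their coefficients is a matrix coefficient of an operator on $\ell^2(G)^N$ of norm at most $2^{-t}$, so it has modulus at most $2^{-t}$. Hence
$$|\tau_C(x)|\le2N\cdot2^{-t}\,|C\cap S^t|,$$
and the right side tends to $0$ as $t\to\infty$. ∎

**Lemma 2.** *Let $C\ne\{1\}$ be a conjugacy class in $G$ of subexponential growth. If $x\in K_0(\mathbb CG)$ and $\bar x=\mu_G(y)$ for some $y\in K_0(BG)$, then $\tau_C(x)=0$.*

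*Proof.* Choose $n\ge1$ such that all nonzero components of $\operatorname{ch}(y)$ have degree less than $n$. Let $P=G\times\dots\times G$, with factors numbered $0,\dots,n$, and let $\delta:G\to P$ be the diagonal. For $1\le j\le n$, let $\varepsilon_j:P\to P$ replace the $j$th coordinate by $1$. These endomorphisms commute. For $I\subset\{1,\dots,n\}$ put
$$\varphi_I=\Big(\prod_{j\in I}\varepsilon_j\Big)\circ\delta:G\to P.$$
Each $\varphi_I$ is injective, because its $0$th coordinate is the identity map. So the formula
$$\Phi=\sum_{I}(-1)^{|I|}(\varphi_I)_*$$
defines a map from each of $H_*(BG;\mathbb Q)$, $K_0(BG)$, $K_0(\mathbb CG)$ and $K_0(C^*_rG)$ to the corresponding group for $P$.

We first show that $\Phi y$ is torsion. On rational homology,
$$\Phi=(1-\varepsilon_{1*})\cdots(1-\varepsilon_{n*})\,\delta_*,$$
and the Künneth formula gives
$$H_m(BP;\mathbb Q)=\bigoplus_{m_0+\dots+m_n=m}H_{m_0}(BG;\mathbb Q)\otimes\dots\otimes H_{m_n}(BG;\mathbb Q).$$
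If $m<n$, each summand has $m_j=0$ for some $j\ge1$, and then $\varepsilon_{j*}$ is the identity on that summand. The factors $1-\varepsilon_{j*}$ commute, so their product vanishes in degrees less than $n$. Thus $\operatorname{ch}(\Phi y)=\Phi\operatorname{ch}(y)=0$, and $q\,\Phi y=0$ for some integer $q\ge1$. By naturality,
$$\overline{q\,\Phi x}=q\,\Phi\mu_G(y)=\mu_P(q\,\Phi y)=0.\tag{2}$$

The set $D=C\times\dots\times C$ is a conjugacy class of $P$. It has subexponential growth: a finite $S\subset P$ lies in $T\times\dots\times T$ for some finite $T\subset G$, and then $|D\cap S^t|\le|C\cap T^t|^{n+1}$. So (2) and Lemma 1, applied to $D\subset P$, give $\tau_D(\Phi x)=0$.

If $I\neq\emptyset$, then $\varphi_I(G)$ is disjoint from $D$, because $1\notin C$. Hence $\tau_D\circ\varphi_I=0$ on $\mathbb CG$. For $I=\emptyset$ we have $\tau_D\circ\delta=\tau_C$. Therefore $\tau_C(x)=\tau_D(\Phi x)=0$. ∎

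## 4. Proof of the theorem

Number the $g_i$ so that their orders satisfy $1=d_0<d_1\le\dots\le d_k$, and put
$$M_{ij}=\tau_{C_i}(p_j)=\frac{|C_i\cap\langle g_j\rangle|}{d_j}\qquad(0\le i,j\le k).$$
Clearly $M_{ii}>0$. If $i>j$, a conjugate of $g_i$ lying in $\langle g_j\rangle$ would generate that subgroup, since $d_i\ge d_j$. The hypothesis excludes this, so $M_{ij}=0$. Thus both $M$ and its block $(M_{ij})_{1\le i,j\le k}$ are triangular and invertible.

It suffices to prove (a) and (b) for $A=C^*_rG$. Indeed, $C^*_{\max}G\to C^*_rG$ preserves the $p_j$ and carries the maximal assembly map to the reduced one.

**(a)** Let $x=\sum_{j=0}^kc_j[p_j]\in K_0(\mathbb CG)$ and suppose that $\bar x=0$. Lemma 1 gives $\sum_{j=0}^kM_{ij}c_j=0$ for $0\le i\le k$. So all $c_j$ vanish.

**(b)** Let $x=\sum_{j=1}^kc_j[p_j]\in K_0(\mathbb CG)$ and suppose that $\bar x\in\operatorname{im}\mu_G$. Lemma 2 gives $\sum_{j=1}^kM_{ij}c_j=0$ for $1\le i\le k$. So all $c_j$ vanish.

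**(c)** This part consists of two standard estimates (compare [L] and [G]). Put $w=(1+\ell)^s$. For all large $s$, the RD inequality holds, and polynomial growth gives $\sum_{g\in C_i}w(g)^{-2}<\infty$ for each $i$.

For $a\in\mathbb CG$, let $|a|$ and $w|a|$ have coefficients $|a_g|$ and $w(g)|a_g|$. Left and right convolution by $|a|$ have norm $\||a|\|\le K\|a\|_{H^s}$ on $\ell^2(G)$. Since $w(gh)\le2^s(w(g)+w(h))$, we get
$$\|ab\|_{H^s}\le2^s\Big(\big\|(w|a|)*|b|\big\|_{\ell^2}+\big\||a|*(w|b|)\big\|_{\ell^2}\Big)\le2^{s+1}K\|a\|_{H^s}\|b\|_{H^s}.$$
So multiplication extends continuously to $H^s(G)$. By the Cauchy–Schwarz inequality,
$$|\tau_{C_i}(a)|\le\Big(\sum_{g\in C_i}w(g)^{-2}\Big)^{1/2}\|a\|_{H^s}.$$
So $\tau_{C_i}$ extends continuously to $H^s(G)$, and the extension is a trace by density. Since $M$ is invertible, these traces show that $[p_0],\dots,[p_k]$ are linearly independent in $K_0(H^s(G))$. ∎

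**Remark.** Gong also proves a converse to the extension statement in (c) [G, §2.2]. It follows from one inequality. Let $\tau$ be a trace on $\mathbb CG$ with $|\tau(a)|\le K'\|a\|_{H^s}$ for some $K',s\ge0$. Under RD, this includes every bounded trace on $C^*_rG$. Let $B_t$ be the set of conjugates of $g$ of length at most $t$. Taking $a=\sum_{h\in B_t}h$ gives
$$|\tau(g)|\,|B_t|\le K'(1+t)^s\,|B_t|^{1/2}.$$
Hence $\tau(g)=0$ unless the conjugacy class of $g$ has polynomial growth.
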